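# Uniqueness of Dirichlet forms for interacting Brownian motions with singular and long-range pair potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random point field carries an upper and a lower Dirichlet form. Kawamoto, Osada and Tanemura showed that the two agree if an associated infinite-dimensional stochastic differential equation (ISDE) has a unique weak solution. Our first main theorem (Theorem 3.1) proves that they agree for canonical Gibbs measures of a wide class of pair potentials, with no hypothesis on the dynamics or on the tail $\sigma$-field. The potential may decay as slowly as the Coulomb potential, and it may have a power singularity, jumps or a hard core. The theorem applies to the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ fields and the planar Coulomb gas for every $\beta>0$, to Bessel fields, and to Gibbs measures of Ruelle's class. Our second main theorem (Theorem 3.2) gives a field whose tagged particles do not explode and whose two forms differ. This disproves a conjecture of the same authors.

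**Contents.** 1 Introduction. 2 Preliminaries. 3 Statements of the main results. 4 Proof of Theorem 3.1. 5 Proof of Theorem 3.2. 6 Verification of (H2). 7 Examples. 8 Concluding remarks and questions.

## 1 Introduction

Infinitely many Brownian particles in $\mathbb R^d$ with free potential $\Phi$ and pair potential $\Psi$ are formally described by the ISDE
$$dX^i_t=dB^i_t-\tfrac12\nabla\Phi(X^i_t)\,dt-\tfrac12\sum_{j\ne i}\nabla\Psi(X^i_t-X^j_t)\,dt .\tag{1.1}$$
We absorb the inverse temperature into the potentials. If $\mu$ is an equilibrium state, the unlabeled motion is governed by the energy
$$\mathcal E(f)=\frac12\int\sum_{x\in\mathsf s}|\nabla_xf(\mathsf s)|^2\,\mu(d\mathsf s).$$

This energy has two natural domains. The upper form, introduced by Osada [O], is the closure of $\mathcal E$ on local smooth functions. The lower form corresponds to Lang's construction [La], in which particles are reflected at a large sphere and frozen outside it. The lower form extends the upper one, and the problem is to decide when
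$$(\mathcal E^{\mathsf{upr}},\mathcal D^{\mathsf{upr}})=(\mathcal E^{\mathsf{lwr}},\mathcal D^{\mathsf{lwr}}).\tag{1.2}$$

Tanemura [Ta] proved (1.2) for Brownian hard balls. Kawamoto, Osada and Tanemura [KOT, Theorem 3.2] deduced it from uniqueness of weak solutions of the ISDE, under assumptions that include non-collision. They applied this to $\mathrm{Sine}_\beta$ with $\beta=1,2,4$ and to potentials of class $C^3_0$. They also conjectured that (1.2) holds exactly when no tagged particle explodes [KOT, Question 1].

Further cases of (1.2) have rested on uniqueness theorems for (1.1). Tsai [Ts] treats the sine model for $\beta\ge1$. The general theory of [OT, KOT2] treats non-colliding systems with sufficiently smooth drift, for tail trivial fields or on each tail component. H. Osada and S. Osada [OO] extend it to Coulomb fields.

These results leave out natural models. For $\mathrm{Sine}_\beta$ with $\beta<1$ the particles collide [AS]. S. Osada [SO] has recently constructed weak solutions for $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ for all $\beta>0$, but we know of no uniqueness theorem for them in that generality. Suzuki [Su] proved a curvature bound for a $\mathrm{Sine}_\beta$ form built from the conditional measures, and identified it with the upper form for $\beta=1,2,4$. For a discontinuous potential, the drift in (1.1) is not even a function.

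In the first main theorem (Theorem 3.1) we prove (1.2) directly from the canonical Dobrushin–Lanford–Ruelle (DLR) equations and bounds on particle numbers. We need no solution of (1.1), no non-collision property and no tail triviality. As far as we know, (1.2) is new for $\mathrm{Sine}_\beta$ with $\beta<1$, for $\mathrm{Airy}_\beta$ with general $\beta$, for step potentials, and for hard cores with an additional interaction. For the planar Coulomb gas it holds for the field itself, without passing to tail components.

In the second main theorem (Theorem 3.2) we construct a field that satisfies all the standing assumptions of [KOT] and violates (1.2). Thus non-explosion is not sufficient, and the uniqueness hypothesis of [KOT] has to be replaced by some other condition.

To prove Theorem 3.1 we approximate a function by its conditional expectation given the particles in a large region. This is a classical approach to Markov uniqueness [RZ, Eb]. The difficulty is that the conditional law of the outside moves with the inside particles. We remove this dependence by conditioning on extra random variables that make the two sides independent. Bonds of Edwards–Sokal type [ES] cancel the rough part of the interaction, and Hubbard–Stratonovich fields [Hu] cancel the smooth part scale by scale. The energy cost of these variables is bounded by martingale increments, and averaging over the radius of the region makes the total cost bounded. That last step is close in spirit to the pinning lemma of [Mo]. Mixtures of mutually singular measures, which we use for Theorem 3.2, are a known source of non-uniqueness on linear spaces; compare the examples in [Eb, AMR].

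Section 2 defines the forms and the assumptions, and Section 3 states the results. Sections 4 and 5 contain the proofs. Section 6 gives tools for checking the DLR assumption, which Section 7 applies to examples. Section 8 discusses what remains open.

## 2 Preliminaries

### 2.1 The upper and the lower Dirichlet forms

Let $S=\mathbb R^d$, or let $d=1$ and $S=[0,\infty)$. Write $B(z,r)$ for a closed ball in $\mathbb R^d$, and put $S_r=S\cap B(0,r)$. Let $\mathsf S$ be the space of locally finite configurations on $S$, and let $\pi_r,\pi_r^c$ be the restrictions to $S_r$ and to its complement. A random point field is a probability measure $\mu$ on $\mathsf S$. We fix a smooth non-increasing function $\vartheta$ on $[0,\infty)$ with $\vartheta=1$ on $[0,1/2]$ and $\vartheta=0$ on $[1,\infty)$.

A function on $\mathsf S$ is *local* if it is $\sigma[\pi_r]$-measurable for some $r$. It is *smooth*, or $C^1$, if it is so in the positions of any finite set of particles. We write $|\nabla f|^2=\sum_{x\in\mathsf s}|\nabla_xf|^2$ and
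$$\mathcal E_R(f)=\frac12\int\sum_{x\in\mathsf s\cap S_R}|\nabla_xf|^2\,d\mu .$$
Let $\mathcal D_\circ^\mu$ be the set of local smooth $f\in L^2(\mu)$ with $\mathcal E(f)<\infty$. Let $\mathcal D_b$ be the subset on which $f$ and $|\nabla f|$ are bounded.

Suppose that $(\mathcal E_R,\mathcal D^\mu_\circ)$ is closable for each $R\in\mathbb N$, with closure $(\mathcal E_R^{\mathsf{lwr}},\mathcal D_R^{\mathsf{lwr}})$. The lower form is
$$\mathcal E^{\mathsf{lwr}}(f)=\sup_R\mathcal E^{\mathsf{lwr}}_R(f),\qquad \mathcal D^{\mathsf{lwr}}=\Big\{f\in\bigcap_R\mathcal D_R^{\mathsf{lwr}}:\ \mathcal E^{\mathsf{lwr}}(f)<\infty\Big\}.$$
It is a Dirichlet form extending $(\mathcal E,\mathcal D_\circ^\mu)$. The upper form is the closure of $(\mathcal E,\mathcal D_\circ^\mu)$. Hence the two forms agree on $\mathcal D^{\mathsf{upr}}$, and (1.2) means $\mathcal D^{\mathsf{lwr}}\subset\mathcal D^{\mathsf{upr}}$.

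Like every closed form, the upper form is lower semicontinuous. That is, with $\mathcal E^{\mathsf{upr}}=\infty$ off its domain,
$$u_k\to u\text{ in }L^2(\mu)\quad\Longrightarrow\quad\mathcal E^{\mathsf{upr}}(u)\le\liminf_k\mathcal E^{\mathsf{upr}}(u_k).\tag{2.1}$$

**Lemma 2.1.** Assume that $\mathsf s(S_r)$ is $\mu$-integrable for every $r$.

1. $\mathcal D_b$ is dense in $\mathcal D^{\mathsf{upr}}$.
2. Let $f\in\mathcal D^{\mathsf{lwr}}$, $|f|\le1/2$ and $R\in\mathbb N$. There are $f_k\in\mathcal D_b$ with $|f_k|\le1$, $f_k\to f$ in $L^2(\mu)$ and $\limsup_k\mathcal E_R(f_k)\le\mathcal E^{\mathsf{lwr}}(f)$.
3. Let $u$ be bounded, local and $C^1$, with $|\nabla u|^2\le C(1+\mathsf s(S_r))$ for some $C,r$. Then $u\in\mathcal D^{\mathsf{upr}}$ and $\mathcal E^{\mathsf{upr}}(u)=\frac12\int|\nabla u|^2d\mu$.

*Proof.* Let $g\in\mathcal D_\circ^\mu$ be bounded and $\sigma[\pi_r]$-measurable, and take $\chi\in C_c^\infty$ equal to $1$ on $S_r$. The function $\vartheta(k^{-1}\sum_{x\in\mathsf s}\chi(x)^2)$ vanishes when $\mathsf s(S_r)\ge k$, and its squared gradient is at most $C/k$. Its product with $g$ therefore lies in $\mathcal D_b$ and tends to $g$ in $\mathcal D^{\mathsf{upr}}$. Together with smooth truncation, this gives (1).

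For (2), approximate $f$ in $\mathcal D_R^{\mathsf{lwr}}$ by elements of $\mathcal D_\circ^\mu$. Compose them with a smooth $1$-Lipschitz map into $[-1,1]$ that fixes $[-1/2,1/2]$ pointwise, and apply the same cut-off.

For (3), put $u_t(\sum_i\delta_{x_i})=\mathbb E\,u(\sum_i\delta_{x_i+tU_i})$, where the $U_i$ are independent with a smooth density supported in $(0,1)^d$. Then $u_t\in\mathcal D_\circ^\mu$. By dominated convergence, $u_t\to u$ and $\nabla u_t\to\nabla u$ in $L^2$ as $t\downarrow0$. ∎

### 2.2 Gibbs measures with long-range potentials

We make three assumptions.

**(H1)** $\Phi:S\to\mathbb R\cup\{\infty\}$ is upper semicontinuous, and $\Psi=\Psi_0+\Psi_1$ with both terms even. The Borel function $\Psi_0:\mathbb R^d\to\mathbb R\cup\{\infty\}$ vanishes for $|x|>1$. The function $\Psi_1$ belongs to $C^{d+3}(\mathbb R^d)$ and satisfies
$$|\partial^\alpha\Psi_1(x)|\le C(1+|x|)^{2-d-|\alpha|}\qquad(1\le|\alpha|\le d+3).$$

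This is the decay of the Coulomb potential. Any finite range of $\Psi_0$ reduces to $1$ by dilation.

**(H2)** There are deterministic functions $g_T\in C^\infty(\mathbb R^d)$ and $\theta_T\in C_c^\infty(\mathbb R^d;[0,1])$, $T\in\mathbb N$, with the following properties. We have $|\nabla\theta_T(y)|\le C/(1+|y|)$, and $\theta_T=1$ on any given ball for large $T$. The functions
$$V_T(x,\mathsf s)=g_T(x)+\sum_{y\in\mathsf s}\theta_T(y)\{\Psi_1(x-y)-\Psi_1(-y)\}$$
converge in $\mu$-probability, in $C^{d+2}$ of every ball, to a limit $V(\cdot,\mathsf s)$. For $R,m\in\mathbb N$, given $\pi_R^c\mathsf s=\eta$ and $\mathsf s(S_R)=m$, the particles in $S_R$ have a Lebesgue density proportional to $e^{-H(\cdot|\eta)}$, where
$$H(x_1,\dots,x_m|\eta)=\sum_{i<j}\Psi(x_i-x_j)+\sum_i\Big\{\Phi(x_i)+\sum_{y\in\eta}\Psi_0(x_i-y)+V(x_i,\eta)\Big\}.\tag{2.2}$$

Here $V(\cdot,\eta)=\lim_TV_T(\cdot,\eta)$ exists because $\eta$ differs from $\mathsf s$ by finitely many particles. For a summable potential, (H2) with $g_T=0$ is the usual canonical DLR equation.

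**(H3)** One of the following holds.

- **(a)** $\Psi_0$ is finite and $C^1$ off the origin, and $|\nabla\Psi_0(x)|\le C|x|^{-b}$ for some $b\ge0$. Moreover $\sup_z\|\mathsf s(B(z,1))\|_{L^p(\mu)}<\infty$ for all $p<\infty$.
- **(b)** $\Psi_0$ is finite and $C^1$ off a compact set $Z=-Z$, and $Z\cap\{\Psi_0<\infty\}$ is Lebesgue null. Moreover the correlation functions satisfy $\rho^n\le\lambda^n$ for some $\lambda$ and all $n$.
- **(c)** $d=1$ and $\Psi=-\beta\log|x|$ with $\beta>0$. Moreover there is $\kappa\in[0,1)$ such that $\sup_z\|\mathsf s(B(z,(1+|z|)^{-\kappa}))\|_{L^p(\mu)}<\infty$ for all $p<\infty$.

Case (b) allows jumps and hard cores, and case (c) allows a density growing like $|z|^\kappa$. To treat the cases together, we use the following conventions.

| Case | $Z$ | $b$ | $\kappa$ | $h(r)$ |
|---|---|---|---|---|
| (a) | $\{0\}$ | given | $0$ | $r^{2-d}$ |
| (b) | given | $0$ | $0$ | $r^{2-d}$ |
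| (c) | $\{0\}$ | $1$ | given | $1$ |

In every case,
$$\int\mathsf s(S_r)\,d\mu\le Cr^{d+\kappa}\qquad(r\ge1).\tag{2.3}$$

These assumptions imply the closability required in Section 2.1, by the standard argument of [O]. Consider the open set where every $\Phi(x_i)$ is finite and all the differences $x_i-x_j$ ($i\neq j$) and $x_i-y$ ($y\in\eta$) avoid $Z$. The density $e^{-H}$ is locally bounded below on this set and vanishes almost everywhere off it. So the conditional forms are closable, and so is their integral $\mathcal E_R$.

### 2.3 The assumptions of Kawamoto, Osada and Tanemura

Let $\mu^{[1]}$ be the reduced Campbell measure of $\mu$. A function $\mathsf d^\mu\in L^1_{\rm loc}(\mu^{[1]})^d$ is the *logarithmic derivative* of $\mu$ if
$$\int\mathsf d^\mu(x,\mathsf y)\chi(x)g(\mathsf y)\,d\mu^{[1]}=-\int\nabla\chi(x)g(\mathsf y)\,d\mu^{[1]}\tag{2.4}$$
for all $\chi\in C_c^\infty$ and all bounded local smooth $g$. The standing assumptions of [KOT] are listed below. Theorem 3.1 does not use them.

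- **(A1)** $\mu$ is quasi-Gibbs, with potentials comparable to upper semicontinuous ones. This holds, with zero potentials, if each conditional density in $S_R$, given the exterior and the particle number, lies between two positive constants.
- **(A2)** $\mu$ has locally integrable correlation functions of all orders.
- **(A3)** Configurations with a multiple point, or a point on $\partial S$, have zero capacity for the upper form.
- **(A4)** $\rho^1$ satisfies two growth conditions, both of which hold if $\rho^1$ is bounded.
- **(A5)** $\mathsf d^\mu$ exists.
- **(A6)** There are $\mathsf b_{r,s,p}\in C_b(S\times\mathsf S)$ such that, for every $k$ and $\mu$-a.e. $\mathsf s$,
$$\lim_{r\to\infty}\lim_{s\to\infty}\lim_{p\to\infty}\sup_{R\ge r+s+1}\|\mathsf b_{r,s,p}-\tfrac12\mathsf d^\mu\|_{L^1(S_k\times\mathsf S,\ \mu^{R\mathsf s,[1]})}=0,$$
where $\mu^{R\mathsf s}=\mu(\,\cdot\,|\pi_R^c)(\mathsf s)$.

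Under (A1)–(A4), no tagged particle of the upper diffusion explodes [KOT, Lemma 2.6].

## 3 Statements of the main results

**Theorem 3.1.** Assume (H1)–(H3). Then
$$(\mathcal E^{\mathsf{upr}},\mathcal D^{\mathsf{upr}})=(\mathcal E^{\mathsf{lwr}},\mathcal D^{\mathsf{lwr}}).$$

The second theorem answers [KOT, Question 1] in the negative.

**Theorem 3.2.** For each $d\ge2$ there is a random point field on $\mathbb R^d$ that satisfies (A1)–(A6), so that no tagged particle explodes, and for which $\mathcal D^{\mathsf{upr}}\ne\mathcal D^{\mathsf{lwr}}$. It is a mixture of Poisson fields with smooth intensities between $1/2$ and $3/2$.

We record three consequences of Theorem 3.1.

**Corollary 3.3.** Assume (H1)–(H3).

1. The resolvents of the reflecting forms $\mathcal E_R^{\mathsf{lwr}}$ converge strongly to the resolvent of the upper form.
2. The semigroup of the upper form fixes every tail measurable function in $L^2(\mu)$.
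3. If (A1)–(A6) also hold, then both forms equal the distributional form $(\mathcal E^+,\mathcal D^+)$ of [KOT]. So the full conclusion of [KOT, Theorem 3.2] holds without its uniqueness hypothesis.

## 4 Proof of Theorem 3.1

We assume (H1)–(H3) throughout this section. The theorem will follow from the next estimate.

**Proposition 4.1.** There are $L_0$ and $C$ with the following property. For every integer $L\ge L_0$ and every $f\in\mathcal D_b$ with $|f|\le1$, there is $u\in\mathcal D^{\mathsf{upr}}$ such that
$$\|u-f\|_2\le\|f-\mu(f|\pi_L)\|_2+L^{-1},\qquad\mathcal E^{\mathsf{upr}}(u)\le2\mathcal E_{3L}(f)+C.$$

Fix $f$ and a large $L$. Constants $C$ do not depend on $f$, $L$, $T$, or the radius $R$ chosen below. Put
$$a=L^{-\kappa},\qquad\varepsilon=\frac{1-\kappa}{2b+8},\qquad w=aL^\varepsilon .$$

Let $D_r(\mathsf s)$ be the largest number of particles in a ball of radius $r$ that meets $B(0,3L)$. Let $a\le r\le100dL$. Every such ball lies in one of $C(L/r)^d$ fixed balls of radius $2r$. Each of these is covered by $C(r/a)^d$ balls of the form $B(z,(1+|z|)^{-\kappa})$. Hence (H3) gives
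$$\|D_r\|_p\le C_p\,(L/r)^{d/p}(r/a)^d.\tag{4.1}$$

### 4.1 Factorization of the smooth part of the interaction

Write $\Psi=\Psi_0^a+\Psi_1^a$ with $\Psi_0^a(x)=\Psi_0(x/a)$. Here $\Psi_1^a=\Psi_1$ in cases (a) and (b), and $\Psi_1^a(x)=\Psi_1(x/a)-\beta\log a$ in case (c). In all cases,
$$|\partial^\alpha\Psi_1^a(x)|\le Ch(a+|x|)(a+|x|)^{-|\alpha|}\qquad(1\le|\alpha|\le d+3).$$

The letter $\ell$ ranges over the scales $a,2a,4a,\dots,\ell_*$, where $16L\le\ell_*<32L$. With $e_1$ a fixed unit vector, set
$$\Xi_\ell(x)=\vartheta(|x|/\ell)\Psi^a_1(\ell e_1)+(1-\vartheta(|x|/\ell))\Psi_1^a(x).$$
Let $\psi_a=\Psi_1^a-\Xi_a$, let $\psi_\ell=\Xi_{\ell/2}-\Xi_\ell$ for $\ell>a$, and let $\Xi=\Xi_{\ell_*}$. Then
$$\Psi=\Psi_0^a+\sum_\ell\psi_\ell+\Xi.\tag{4.2}$$

Each $\psi_\ell$ is even, is supported in $B(0,\ell)$, and satisfies $|\partial^\alpha\psi_\ell|\le Ch(\ell)\ell^{-|\alpha|}$ for $|\alpha|\le d+3$. The function $\Xi$ is constant on $B(0,8L)$, and $|\partial^\alpha\Xi(x)|\le Ch(|x|)|x|^{-|\alpha|}$ for $1\le|\alpha|\le d+3$.

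For $x\in B(0,4L)$, define $U_T(x,\mathsf s)$ like $V_T(x,\mathsf s)$, with $\Xi$ in place of $\Psi_1$. It depends on $\mathsf s$ only through $\pi_{4L}^c\mathsf s$. Since $\Psi_1-\Xi$ has compact support, $U_T$ converges in probability in $C^{d+2}(B(0,4L))$. We call the limit $U$.

For $j=(\ell,z)$ with $z\in\mathbb Z^d$, let $Q_j=\ell(z+[-3,3]^d)$.

**Lemma 4.2.** There are separable real Hilbert spaces $\mathcal H_j$ and $\mathcal H_*$ with the following properties.

1. There are $C^1$ maps $F_j,G_j:\mathbb R^d\to\mathcal H_j$, vanishing off $Q_j$, such that
$$\psi_\ell(x-y)=\sum_z\langle G_{(\ell,z)}(x),F_{(\ell,z)}(y)\rangle,\qquad\|\nabla F_j\|^2+\|\nabla G_j\|^2\le Ch(\ell)\ell^{-2}.$$
2. There are a $C^1$ map $G_*:B(0,4L)\to\mathcal H_*$ and local $C^1$ maps $F_{*,T}:\mathsf S\to\mathcal H_*$. The latter depend only on $\pi^c_{4L}\mathsf s$ and converge in probability to a map $F_*$ with $U(x,\mathsf s)=\langle G_*(x),F_*(\mathsf s)\rangle$. Moreover, $\int K_{*,T}\,d\mu\le C$, where
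$$K_{*,T}(\mathsf s)=\sum_{x\in\mathsf s\cap S_{3L}}\|\nabla G_*(x)\|^2+\sum_{y\in\mathsf s}\|\nabla_yF_{*,T}(\mathsf s)\|^2.$$

*Proof.* (1) Write $\psi_\ell(x)=\int\hat\psi_\ell(\tau)\cos(\tau\cdot x)\,d\tau$ with $\hat\psi_\ell$ real. Then $|\hat\psi_\ell(\tau)|\le Ch(\ell)\ell^d(1+\ell|\tau|)^{-d-3}$, and so
$$\int(\ell^{-2}+|\tau|^2)|\hat\psi_\ell(\tau)|\,d\tau\le Ch(\ell)\ell^{-2}.$$
Take a smooth $\chi$ supported in $[-1,1]^d$ with $\sum_z\chi(\cdot-z)=1$. Take a smooth $\tilde\chi$ supported in $[-3,3]^d$ and equal to $1$ on $[-2,2]^d$. Let $\mathcal H_j=L^2(\mathbb R^d;\mathbb C)$, regarded as a real Hilbert space. The maps
$$G_j(x)=\chi(x/\ell-z)\operatorname{sgn}(\hat\psi_\ell)|\hat\psi_\ell|^{1/2}e^{i\tau\cdot x},\qquad F_j(y)=\tilde\chi(y/\ell-z)|\hat\psi_\ell|^{1/2}e^{i\tau\cdot y}$$
have the stated properties.

(2) Let $\mathcal H_*$ be the Sobolev space on $B(0,4L)$ with norm
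$$\|v\|^2=\sum_{|\alpha|\le d+2}L^{2|\alpha|-d}\int|\partial^\alpha v|^2dx.$$
It embeds in $C^2$. Hence the vector $\mathrm{ev}_x$ representing evaluation at $x$ is $C^1$ in $x$, and $\|\nabla\mathrm{ev}_x\|\le C/L$ by scaling. Put
$$G_*(x)=h(L)^{1/2}\mathrm{ev}_x,\qquad F_{*,T}(\mathsf s)=h(L)^{-1/2}U_T(\cdot,\mathsf s).$$
The bounds on $\Xi$ and $\nabla\theta_T$ give
$$\big\|\nabla_y\big[\theta_T(y)\{\Xi(\cdot-y)-\Xi(-y)\}\big]\big\|\le CLh(|y|)|y|^{-2}\,1_{\{|y|\ge4L\}}.$$
Summing over dyadic shells and using (2.3), we obtain
$$\int K_{*,T}\,d\mu\le Ch(L)L^{d+\kappa-2}+\frac{CL^2}{h(L)}\sum_{r=L,2L,4L,\dots}h(r)^2r^{d+\kappa-4}\le Ch(L)L^{d+\kappa-2}\le C.\qquad∎$$

### 4.2 A random cut

We use three parameters $\sigma,\Lambda,\delta$, to be fixed in Lemma 4.3. They will satisfy
$$4\delta\le\sigma\le a,\qquad a^{-1}\le\Lambda\le\delta^{-1},\qquad|\nabla\Psi_0^a(x)|\le\Lambda\ \text{ if }\operatorname{dist}(x,aZ)\ge\sigma/2.\tag{4.3}$$
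For $k\in\delta d^{-1/2}\mathbb Z^d$, choose smooth functions $\chi_k$ supported in $B(k,\delta)$, with $\sum_k\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2\le C\delta^{-2}$.

Fix $R\in[3L/2,2L]$, and let $\mathbb K$ be the set of lattice points with $R\le|k|\le R+w$. A *label* is an element of $\mathbb K\cup\{\mathrm{in},\mathrm{out}\}$. Put
$$\varphi_k=\chi_k^2\quad(k\in\mathbb K),\qquad\varphi_{\rm in}=\sum_{|k|<R}\chi_k^2,\qquad\varphi_{\rm out}=\sum_{|k|>R+w}\chi_k^2 .$$

We divide pairs of labels into three classes and give each pair a weight $t(k,k')$.

- The pair is *far* if $\operatorname{dist}(\operatorname{supp}\varphi_k,\operatorname{supp}\varphi_{k'})>a$. Then $t=1$.
- It is *regular* if it is not far, $k,k'\in\mathbb K$, and $\operatorname{dist}(k-k',aZ)\ge\sigma$. Then $t=\exp(-\Psi_0^a(k-k')-3\delta\Lambda)$.
- Otherwise it is *singular*, and $t=0$.

For $x\in\operatorname{supp}\varphi_k$ and $y\in\operatorname{supp}\varphi_{k'}$, set $q=1$ if the pair of labels is singular, and $q=1-t(k,k')e^{\Psi_0^a(x-y)}$ otherwise. Thus
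$$(1-q)\,e^{-\Psi_0^a(x-y)}=t(k,k').\tag{4.4}$$
For far pairs, $q=0$. For regular pairs, (4.3) gives $e^{-5\delta\Lambda}\le1-q\le e^{-\delta\Lambda}$. Consequently
$$0<q\le5\delta\Lambda,\qquad\frac{|\nabla_xq|^2}{q(1-q)}\le\frac{\Lambda^2}{e^{\delta\Lambda}-1}\le\delta^{-2}.\tag{4.5}$$

Given $\mathsf s$, each particle $x$ independently receives the label $k$ with probability $\varphi_k(x)$. Next, each pair of particles, neither of which is labeled out, is independently joined by a bond with probability $q$. We call the labels and bonds the *marks* $\omega$. We write $P_{\mathsf s}(\omega)$ for their probability and $\mathbb E_\omega$ for the expectation at fixed $\mathsf s$. The symbols $\mathbb P$ and $\mathbb E$ also average over $\mathsf s\sim\mu$.

Let $\xi$ be the labeled configuration of all particles that are labeled in, or are connected by bonds to such a particle. Let $\zeta$ be the remaining labeled configuration. All particles of $S_{R-w}$ belong to $\xi$, and all particles outside $S_{R+2w}$ are labeled out. For large $L$ we have $L\le R-w$ and $R+2w<3L$. Define the event
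$$\Omega=\{\text{every label occurring in }\xi\text{ is far from out}\}.$$

**Lemma 4.3.** For large $L$, the parameters can be chosen independently of $R$ so that (4.3) holds and
$$\delta^{-1}\le Ca^{-1}L^{(b+2)\varepsilon},\qquad\mathbb P(\Omega^c)\le L^{-2}.$$

*Proof.* On $\Omega^c$, a self-avoiding path of bonds leads from a particle labeled in to one whose label is not far from out. Keep the part after the last particle labeled in. Its labels lie in $\mathbb K$, its steps have length at most $a+4\delta\le2a$, and its ends are at distance at least $w-2a-6\delta\ge w/2$.

Two particles with labels in $\mathbb K$ and $\operatorname{dist}(x-y,aZ)>2\sigma$ have a regular or far pair of labels. Hence, given the labels, a step of such a path is a bond with probability at most
$$\bar q(x-y)=1_{\{\operatorname{dist}(x-y,aZ)\le2\sigma\}}+5\delta\Lambda\,1_{\{|x-y|\le2a\}}.$$

*Case (b).* Here $a=1$. Since $Z\cap\{\Psi_0<\infty\}$ is null, we can choose $\sigma$, then $\Lambda$, then $\delta$, all independent of $L$, so that (4.3) holds and
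$$\lambda\int_{\{\Psi_0<\infty\}}\bar q\,dx\le\tfrac12.$$
By (H2), almost surely no pair of particles has $\Psi_0(x-y)=\infty$. The path has at least $m=\lfloor w/4\rfloor$ steps. The expected number of such paths with $m$ steps is at most $\lambda|S_{3L}|2^{-m}$, which is less than $L^{-2}$ for large $L$.

*Cases (a) and (c).* Put
$$N=\lceil L^\varepsilon\rceil,\qquad\sigma=\frac a{4N},\qquad\Lambda=C_0a^{-1}N^b,\qquad\delta=\frac1{16\Lambda N^2}.$$
For a large constant $C_0$, these satisfy (4.3) and the bound on $\delta^{-1}$. By (4.1) with large $p$, $\mathbb P(D_{3a}>N)\le L^{-3}$.

Suppose that $D_{3a}\le N$. Call a step *short* if its length is at most $2\sigma$, and *long* otherwise. A run of $N$ short steps would put $N+1$ particles in a ball of radius $a/2$. So every run of short steps moves the path by at most $a/2$, and the path has at least $m=\lfloor L^\varepsilon/6\rfloor$ long steps.

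Both ends of a long step lie within $3a$ of the end of the previous long step. There are therefore at most $C(L/a)^dN^{2m}$ possible lists of the first $m$ long steps. A given list consists of bonds with probability at most $(5\delta\Lambda)^m$. Hence
$$\mathbb P(\Omega^c)\le L^{-3}+C(L/a)^d(5/16)^m\le L^{-2}.\qquad∎$$

**Lemma 4.4.** For every $\mathsf s$ and every real function $X$ of the marks,
$$\Big|\sum_\omega X(\omega)\nabla P_{\mathsf s}(\omega)\Big|^2\le C\delta^{-2}(1+D_{2a})\operatorname{Var}_\omega(X).$$

*Proof.* The function $P_{\mathsf s}(\omega)$ is $C^1$ in the positions, and its gradient vanishes wherever it vanishes. Let $e=(e_x)_{x\in\mathsf s}$ be a unit vector. The score $\partial_e\log P_{\mathsf s}$ is a sum of one term for each label and one term for each possible bond. These terms are centered and orthogonal, because the labels are independent and the bonds are independent given the labels.

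The term for the label of $x$ has variance at most $4|e_x|^2\sum_k|\nabla\chi_k(x)|^2\le C\delta^{-2}|e_x|^2$. By (4.5), the term for a pair $\{x,y\}$ has variance at most $\delta^{-2}|e_x-e_y|^2$. It vanishes unless $x,y\in S_{3L}$ and $|x-y|\le2a$. So the score has variance at most $C\delta^{-2}(1+D_{2a})$, and the Cauchy–Schwarz inequality gives the claim. ∎

### 4.3 Conditional independence

Let $W_j$ and $W_*$ be independent isonormal Gaussian processes on $\mathcal H_j$ and $\mathcal H_*$, independent of $(\mathsf s,\omega)$. In an orthonormal basis, each is a sequence of independent standard normal variables. Put
$$F_j(\mathsf s)=\sum_{y\in\mathsf s}F_j(y),\qquad Y_j=F_j(\mathsf s)+W_j,\qquad Y_*=F_*(\mathsf s)+W_*.$$

Let $r_j=\operatorname{dist}(0,Q_j)$ and $J=\{j:r_j\le R+2w\}\cup\{*\}$. This is a finite set. Let $F,G,W,Y$ denote the families indexed by $J$, and let $\mathcal H=\bigoplus_{j\in J}\mathcal H_j$. We write $G(\xi)=\sum_{x\in\xi}G(x)$, and we note that $F_*(\zeta)=F_*(\mathsf s)$.

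Let $n$ record the number $|\xi|$ of particles of $\xi$ and, for each $k\in\mathbb K$, the number of particles of $\zeta$ with label $k$. Define
$$\hat Y=F(\zeta)-G(\xi)+W,\qquad\mathcal O=\sigma(\xi,n,\hat Y)=\sigma(\xi,n,Y).$$
The last equality holds because $Y-\hat Y$ is a function of $\xi$.

**Lemma 4.5.** There is a probability kernel $\nu$ such that, on $\Omega$, the conditional law of $\zeta$ given $\mathcal O$ is $\nu(n,\hat Y;\cdot)$.

*Proof.* Apply (H2) in $S_{3L}$. Write $\zeta=\zeta^\circ+\eta$, where $\eta=\pi^c_{3L}\mathsf s$. Let $d\xi$ and $d\zeta^\circ$ denote the measure on finite labeled configurations in $S_{3L}$ whose $i$-particle part is $\frac1{i!}\prod_{l\le i}\varphi_{k_l}(x_l)\,dx_l$. Put
$$\mu_m(d\eta)=\mu(\pi_{3L}^c\mathsf s\in d\eta,\ \mathsf s(S_{3L})=m),\qquad\mathcal Z_m(\eta)=\frac1{m!}\int_{S_{3L}^m}e^{-H(\cdot|\eta)}.$$

Sum over the subsets of particles that can form $\xi$. On $\Omega$, the law of $(\xi,\zeta^\circ,\eta)$ is then
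$$1_\Omega(\xi)\,\mathrm{Con}(\xi)\,1_{\{\zeta^\circ\text{ has no label in}\}}\prod(1-q)\;e^{-H(\xi+\zeta^\circ|\eta)}\,d\xi\,d\zeta^\circ\,\frac{\mu_m(d\eta)}{\mathcal Z_m(\eta)},$$
where $m=|\xi|+|\zeta^\circ|$. The product runs over $x\in\xi$ and over $y\in\zeta^\circ$ not labeled out. The factor $\mathrm{Con}(\xi)$ is the probability that the bonds within $\xi$ connect each of its particles to one labeled in.

By (2.2), (4.2) and Lemma 4.2,
$$H(\xi+\zeta^\circ|\eta)=H_0(\xi)+H(\zeta^\circ|\eta)+|\xi|\,c(\zeta)+\sum_{x\in\xi,\,y\in\zeta}\Psi^a_0(x-y)+\langle G(\xi),F(\zeta)\rangle .$$
Here $H_0(\xi)$ is the energy of $\xi$ alone, and $c(\zeta)=|\zeta^\circ|\,\Xi(0)-\sum_{y\in\eta}(\Psi_1-\Xi)(-y)$ is finite.

On $\Omega$, we have $\Psi_0^a(x-y)=0$ whenever $x\in\xi$ and $y$ is labeled out. By (4.4), the other $\Psi_0^a$ terms combine with $\prod(1-q)$ to give $\prod t(k_x,k_y)$, which is a function of $\xi$ and $n$. So, for each value of $n$, the law of $(\xi,\zeta)$ on $\Omega$ has the form
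$$e^{-\langle G(\xi),F(\zeta)\rangle}\,\alpha_n(d\xi)\,\alpha'_n(d\zeta)$$
with $\sigma$-finite measures $\alpha_n$ and $\alpha_n'$.

Abbreviate $G=G(\xi)$ and $F=F(\zeta)$. By the Cameron–Martin formula, the conditional density of $\hat Y$ with respect to the law of $W$ is $\exp(y(F-G)-\frac12\|F-G\|^2)$. Here $y(v)=\sum_iy_iv_i$ is the Paley–Wiener functional. Now
$$e^{-\langle G,F\rangle}\,e^{y(F-G)-\frac12\|F-G\|^2}=e^{-y(G)-\frac12\|G\|^2}\;e^{y(F)-\frac12\|F\|^2}.$$
Thus $\xi$ and $\zeta$ are conditionally independent given $(n,\hat Y)$ under $\mathbb P(\cdot|\Omega)$. Since $\Omega\in\sigma(\xi)$, the lemma follows. ∎

### 4.4 The energy estimate

Define
$$M=\mathbb E[f(\mathsf s)|\mathcal O],\qquad u(\mathsf s)=\mathbb E[1_\Omega M|\mathsf s].$$
Since $\sigma[\pi_L]\subset\mathcal O$, Lemma 4.3 gives
$$\|u-f\|_2\le\|M-f\|_2+\mathbb P(\Omega^c)^{1/2}\le\|f-\mu(f|\pi_L)\|_2+L^{-1}.\tag{4.6}$$

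To differentiate $u$, put
$$\hat f_n(\xi,y)=\int f(\xi+\zeta')\,\nu(n,y;d\zeta'),\qquad\bar f_n(\xi,v)=\mathbb E\,\hat f_n(\xi,v+W)\quad(v\in\mathcal H),$$
where $f$ ignores labels. Since $f\in\mathcal D_b$, the Cameron–Martin formula shows that $\bar f_n$ is jointly $C^1$ in $v$ and the positions of $\xi$. It also gives
$$\langle\nabla_v\bar f_n(\xi,v),v'\rangle=\mathbb E[\hat f_n(\xi,v+W)W(v')],\qquad\|\nabla_v\bar f_n\|\le1.\tag{4.7}$$
By Lemma 4.5, $M=\hat f_n(\xi,\hat Y)$ on $\Omega$. Therefore
$$u(\mathsf s)=\sum_\omega P_{\mathsf s}(\omega)\,1_\Omega\,\bar f_n(\xi,F(\zeta)-G(\xi)).\tag{4.8}$$

Let $u_T$ be the right side of (4.8) with $F_{*,T}$ in place of $F_*$. It is bounded, local and $C^1$, and $u_T\to u$ in $L^2(\mu)$. Write $c_j=1_\Omega\nabla_{v_j}\bar f_n\in\mathcal H_j$, and let $J_\ell$ be the set of indices in $J$ of scale $\ell$. The chain rule gives
$$\nabla u_T=A+A_0+\sum_\ell A_\ell+A_*,$$
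where, at a particle $x$,
$$\begin{aligned}
A(x)&=\mathbb E_\omega[1_\Omega1_{\{x\in\xi\}}\nabla_x\bar f_n],\\
A_0(x)&=\sum_\omega1_\Omega\,\bar f_n\,\nabla_xP_{\mathsf s}(\omega),\\
A_\ell(x)&=\mathbb E_\omega\sum_{j\in J_\ell}\big\langle c_j,\ 1_{\{x\in\zeta\}}\nabla F_j(x)-1_{\{x\in\xi\}}\nabla G_j(x)\big\rangle,\\
A_*(x)&=\mathbb E_\omega\big\langle c_*,\ \nabla_xF_{*,T}-1_{\{x\in\xi\}}\nabla G_*(x)\big\rangle .
\end{aligned}$$
In $A$, the derivative is taken at fixed $v$.

Clearly $|A|\le\sup|\nabla f|$ and $|A_*|^2\le2K_{*,T}$. The cubes of one scale have bounded overlap, so Lemmas 4.4 and 4.2 give
$$|A_0|^2\le C\delta^{-2}(1+D_{2a})\operatorname{Var}_\omega(1_\Omega\bar f_n),\qquad|A_\ell|^2\le C\frac{h(\ell)}{\ell^2}D_{3\sqrt d\ell}\;\mathbb E_\omega\sum_{j\in J_\ell}\|c_j\|^2.\tag{4.9}$$
In particular, $u_T$ satisfies the hypotheses of Lemma 2.1(3).

As $T\to\infty$, the vectors $A$, $A_0$ and $A_\ell$ converge in $L^2$, by dominated convergence, to the same expressions formed with $F_*$. From now on the letters $A$, $A_0$, $A_\ell$ and $c_j$ denote these limits, which still satisfy (4.9). By (2.1) and Lemma 4.2(2), $u\in\mathcal D^{\mathsf{upr}}$ and
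$$\sqrt{2\mathcal E^{\mathsf{upr}}(u)}\le\|A\|_2+\|A_0\|_2+\sum_\ell\|A_\ell\|_2+C.\tag{4.10}$$

On $\Omega$, Lemma 4.5 gives $\nabla_x\hat f_n(\xi,\hat Y)=\mathbb E[\nabla_xf|\mathcal O]$ for $x\in\xi$. Two applications of Jensen's inequality then yield
$$\|A\|_2^2\le\mathbb E\sum_{x\in\xi}|\nabla_xf|^2\le2\mathcal E_{3L}(f).\tag{4.11}$$

For the remaining terms we use a martingale that does not depend on $R$. Let
$$\mathcal G_r=\sigma(\pi_r\mathsf s,\ Y_*,\ Y_j\text{ with }r_j\le r)\qquad(r\ge0),$$
and let $\mathcal G_r$ be trivial for $r<0$. Put $M_r=\mathbb E[f|\mathcal G_r]$ and $I(r)=\mathbb EM_r^2$. The function $I$ is non-decreasing, with values in $[0,1]$. Finally, set
$$r(\ell)=R-w-6\sqrt d\,\ell,\qquad X_\ell=\mathbb E[(1_\Omega M-M_{r(\ell)})^2\,|\,\mathsf s]\le4.$$

**Lemma 4.6.** Almost surely,
$$\operatorname{Var}_\omega(1_\Omega\bar f_n)\le X_a,\qquad\mathbb E_\omega\sum_{j\in J_\ell}\|c_j\|^2\le X_\ell.$$
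Moreover, $\mathbb EX_\ell\le2\Delta_\ell(R)$, where $\Delta_\ell(R)=L^{-2}+I(R+2w)-I(r(\ell))$.

*Proof.* We have $1_\Omega\bar f_n=\mathbb E[1_\Omega M|\mathsf s,\omega]$, whereas $\mathbb E[M_r|\mathsf s,\omega]$ does not depend on $\omega$. This gives the first inequality.

By (4.7), $\langle c_j,v\rangle=\mathbb E[1_\Omega M\,W_j(v)|\mathsf s,\omega]$. Let $j\in J_\ell$.

- Suppose $r_j\le r(\ell)$. Then $Q_j\subset B(0,R-w)$, so $Y_j-W_j$ is a function of $\xi$. Hence $\mathcal O=\sigma(\xi,n,(Y_i)_{i\in J\setminus\{j\}})\vee\sigma(W_j)$. Since $W_j$ is independent of $\mathsf s$, $\omega$ and the other noises, $M$ does not depend on $W_j$. Thus $c_j=0$.
- Suppose $r_j>r(\ell)$. Then $M_{r(\ell)}$ does not depend on $W_j$. So we may replace $1_\Omega M$ by $1_\Omega M-M_{r(\ell)}$ in the formula for $c_j$.

Bessel's inequality, applied at fixed $(\mathsf s,\omega)$, now gives the second inequality.

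Finally, $\mathcal G_{r(\ell)}\subset\mathcal O$. The variables generating $\mathcal O$ can be produced from $\mathcal G_{R+2w}$ and independent randomness, so $\mathbb EM^2\le I(R+2w)$. Therefore
$$\mathbb E(M-M_{r(\ell)})^2=\mathbb EM^2-I(r(\ell))\le I(R+2w)-I(r(\ell)).$$
The last claim follows from this and Lemma 4.3. ∎

*Proof of Proposition 4.1.* Fix $p$ with $2(d+1)/p\le\varepsilon$. Combining (4.9), Lemma 4.6, Hölder's inequality and (4.1), we get
$$\|A_0\|_2^2\le C\delta^{-2}(L/a)^{d/p}\Delta_a(R)^{1-1/p},\qquad\|A_\ell\|_2^2\le C\frac{h(\ell)\ell^{d-2}}{a^d}(L/\ell)^{d/p}\Delta_\ell(R)^{1-1/p}.$$

Since $I$ is monotone with values in $[0,1]$, the average of $\Delta_\ell(R)$ over $R\in[3L/2,2L]$ is at most $C(w+\ell)/L$. Take square roots in the bounds above, add them, and average over $R$. By Jensen's inequality, there is an $R$ for which
$$\|A_0\|_2+\sum_\ell\|A_\ell\|_2\le C\Big(K_0^{1/2}+\sum_\ell K_\ell^{1/2}\Big),\tag{4.12}$$
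where
$$K_0=\delta^{-2}\,\frac wL\Big(\frac La\Big)^{(d+1)/p},\qquad K_\ell=\frac{h(\ell)\ell^{d-2}}{a^d}\,\frac{w+\ell}L\Big(\frac L\ell\Big)^{(d+1)/p}.$$

Since $L/a\le L^2$, we have $(L/\ell)^{(d+1)/p}\le L^\varepsilon$ at every scale. Lemma 4.3 then gives
$$K_0\le CL^{\kappa-1+(2b+6)\varepsilon}\le C.$$
In cases (a) and (b), the first factor of $K_\ell$ equals $1$, so
$$K_\ell\le L^{2\varepsilon-1}+C(\ell/L)^{1/2}.$$
In case (c) that factor equals $(a\ell)^{-1}$, and $w\le L^\varepsilon\ell$, so
$$K_\ell\le2L^{\kappa-1+2\varepsilon}.$$

There are $O(\log L)$ dyadic scales, all below $32L$. Hence the right side of (4.12) is bounded uniformly in $L$. The proposition follows from (4.6), (4.10) and (4.11). ∎

*Proof of Theorem 3.1.* Let $f\in\mathcal D^{\mathsf{lwr}}$ with $|f|\le1/2$. By Lemma 2.1(2), choose $f_L\in\mathcal D_b$ with
$$|f_L|\le1,\qquad\|f_L-f\|_2\le1/L,\qquad\mathcal E_{3L}(f_L)\le\mathcal E^{\mathsf{lwr}}(f)+1.$$
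Proposition 4.1 gives functions $u_L\in\mathcal D^{\mathsf{upr}}$ of bounded energy such that
$$\|u_L-f\|_2\le\|f-\mu(f|\pi_L)\|_2+3/L\longrightarrow0.$$
By (2.1), $f\in\mathcal D^{\mathsf{upr}}$. So every bounded element of $\mathcal D^{\mathsf{lwr}}$ lies in $\mathcal D^{\mathsf{upr}}$, with the same energy. Truncation and (2.1) extend this to all of $\mathcal D^{\mathsf{lwr}}$. ∎

*Proof of Corollary 3.3.* Part (1) follows from the monotone convergence theorem for closed forms and Theorem 3.1.

For (2), fix $R$. A tail measurable $f$ is an $L^2$-limit of bounded smooth functions of finitely many linear statistics whose test functions are supported outside $S_R$. These approximants have $\mathcal E_R=0$. Hence $f\in\mathcal D^{\mathsf{lwr}}=\mathcal D^{\mathsf{upr}}$ with zero energy, and the semigroup fixes it.

For (3), use [KOT, Theorem 5.3]. It states that $(\mathcal E^{\mathsf{lwr}},\mathcal D^{\mathsf{lwr}})=(\mathcal E^+,\mathcal D^+)$ and does not use uniqueness of solutions. ∎

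## 5 Proof of Theorem 3.2

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$, and put
$$v(x)=\frac{e^{-|x'|^2}\sin(x_1^3)}{8(1+x_1^2)},\qquad g=\partial_1v .$$
Then $v\in L^2(\mathbb R^d)$ and $|g|\le1/2$. Since $g=\frac18e^{-|x'|^2}(3\cos(x_1^3)+O(x_1^{-2}))$, we have $g\notin L^2(\mathbb R^d)$.

Let $\Pi_t$ be the Poisson field with intensity $\rho_t=1+tg$, and define
$$\mu=\int_0^1\Pi_t\,dt.$$

Choose $\chi_n\in C_c^\infty(\mathbb R^d;[0,1])$, vanishing on $S_n$, with $\int\chi_ng^2\,dx\ge n^2$. Put
$$\Theta_n(\mathsf s)=\frac{\sum_{x\in\mathsf s}\chi_n(x)g(x)-\int\chi_ng\,dx}{\int\chi_ng^2\,dx}.$$
Under $\Pi_t$, this has mean $t$ and variance at most $3/(2n^2)$.

Let $\bar\Theta_n=(\Theta_n\vee0)\wedge1$ and $\Theta=\limsup_n\bar\Theta_n$. Then $\Theta$ is tail measurable, and $\Theta=t$ holds $\Pi_t$-a.s. Moreover, $\Theta_n\to\Theta$ almost surely and in $L^2(\mu)$.

**Lemma 5.1.** The field $\mu$ satisfies (A1)–(A6).

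*Proof.* The exterior configuration determines $\Theta$. Given the exterior and their number, the particles in $S_R$ are therefore independent, with density proportional to $\rho_\Theta\in[1/2,3/2]$. This gives (A1). The bound $\rho^n\le(3/2)^n$ gives (A2) and (A4).

For (A3) we use the usual capacity argument, as in [RS]. Since $d\ge2$, there are $\phi_k\in C_c^\infty(B(0,1);[0,1])$, equal to $1$ near the origin, with $\|\phi_k\|_{H^1}\to0$. For $\chi\in C_c^\infty(\mathbb R^d;[0,1])$, set
$$f_k\Big(\sum_i\delta_{x_i}\Big)=\sum_{i\ne j}\chi(x_i)\chi(x_j)\phi_k(x_i-x_j).$$
The bounds on $\rho^2,\rho^3,\rho^4$ give $\|f_k\|_2^2+\mathcal E(f_k)\le C\|\phi_k\|_{H^1}^2\to0$. The open set $\{f_k>1\}$ contains every configuration with a multiple point in $\{\chi=1\}$. This proves (A3).

The Mecke formula gives (A5), with $\mathsf d^\mu(x,\mathsf y)=\nabla\log\rho_{\Theta(\mathsf y)}(x)$.

For (A6), take the bounded continuous functions
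$$\mathsf b_{r,s,p}(x,\mathsf y)=\tfrac12\vartheta(|x|/r)\,\nabla\log\rho_{\bar\Theta_p(\mathsf y)}(x).$$
For $r\ge2k$ and $p\ge k$, the norm in (A6) is at most $C_k\,\mu(N_p|\pi_R^c)$, where
$$N_p=\mathsf s(S_k)\sup_{p'\ge p}|\bar\Theta_{p'}-\Theta|.$$
We have $N_p\downarrow0$ in $L^1(\mu)$. By the maximal inequality for reversed martingales, $\sup_R\mu(N_p|\pi_R^c)\to0$ in probability. This supremum decreases in $p$, so it also converges almost surely. ∎

**Lemma 5.2.** Let $f\in\mathcal D^{\mathsf{upr}}$. The variance of $t\mapsto\Pi_t(f)$ on $[0,1]$ is at most $4\|v\|_2^2\,\mathcal E^{\mathsf{upr}}(f)$.

*Proof.* By Lemma 2.1(1), we may assume $f\in\mathcal D_b$. Differentiate the Poisson law on a bounded window, and integrate by parts:
$$\frac d{dt}\Pi_t(f)=\int g(x)\,\Pi_t[f(\cdot+\delta_x)-f]\,dx=-\int v(x)\,\Pi_t[\partial_{x_1}f(\cdot+\delta_x)]\,dx.$$
There is no boundary term, because $f$ is local. The Cauchy–Schwarz inequality and the Mecke formula give
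$$\Big|\frac d{dt}\Pi_t(f)\Big|^2\le\int\frac{v^2}{\rho_t}\,dx\cdot\Pi_t(|\nabla f|^2)\le2\|v\|_2^2\,\Pi_t(|\nabla f|^2).$$
Integrate in $t$ and apply the Poincaré inequality on $[0,1]$. ∎

*Proof of Theorem 3.2.* We have $\Theta_n\in\mathcal D_\circ^\mu$, and $\mathcal E_R(\Theta_n)=0$ for $n>R$. Hence $\Theta\in\mathcal D^{\mathsf{lwr}}$ and $\mathcal E^{\mathsf{lwr}}(\Theta)=0$.

If $\Theta$ belonged to $\mathcal D^{\mathsf{upr}}$, its upper energy would also vanish. Lemma 5.2 would then force $\Pi_t(\Theta)=t$ to be constant, which is false. Together with Lemma 5.1, this proves the theorem. ∎

## 6 Verification of (H2)

In this section we assume (H1) and (H3). The first lemma reduces the convergence required in (H2) to the form in which it appears in the literature.

**Lemma 6.1.**

1. Suppose that $g_T=0$ and that $V_T(x,\cdot)$ converges in probability for each $x$. Then $V_T$ converges as required in (H2).
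2. In case (c), suppose that $\sum_{y\in\mathsf s,\,1<|y|\le r}y^{-1}-c(r)$ converges almost surely as $r\to\infty$ in $\mathbb N$, for some deterministic $c(r)$. Then $V_T$ converges as required, for $\theta_T=\vartheta(|\cdot|/T)$ and suitable linear $g_T$. Its limit is
$$V(x,\mathsf s)=\lim_{r\to\infty}\Big[\sum_{y\in\mathsf s,\,|y|\le r}\{\Psi_1(x-y)-\Psi_1(-y)\}-\beta c(r)x\Big].$$

*Proof.* (1) By (2.3), the derivatives of $V_T$ of orders $3$ to $d+2$ converge absolutely and locally uniformly. So the second-order Taylor polynomial of $V_T$ at $0$ converges in probability at each point. Its coefficients then converge as well.

(2) In this case the second derivatives also converge absolutely, and the hypothesis controls the first derivative at $0$. By (H3) and the Borel–Cantelli lemma, $\mathsf s(\{r\le|y|\le r+1\})/r\to0$ almost surely. Hence the displayed limit exists along real $r$, with $c(r)=c(\lfloor r\rfloor)$. Finally, $\theta_T$ is an average of the indicators of $\{|y|\le r\}$ over $r\in[T/2,T]$. Let $g_T(x)$ be the same average of $-\beta c(r)x$. ∎

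The second lemma is the standard passage from integration by parts to the DLR equations.

**Lemma 6.2.** Let $\Psi$ be $C^1$ off the origin, and let $\Phi$ be $C^1$ in the interior of $S$. Suppose that $V_T$ converges as in (H2), that the conditional laws in (H2) are absolutely continuous, and that
$$\mathsf d^\mu(x,\mathsf y)=-\nabla\Phi(x)-\sum_{y\in\mathsf y}\nabla\Psi_0(x-y)-\nabla_xV(x,\mathsf y).$$
Then (H2) holds.

*Proof.* By the monotone class theorem, (2.4) extends to all bounded measurable $g$. Take $\chi$ supported in the interior of $S_R$, and disintegrate with respect to the exterior $\eta$ and the number of particles. For almost every $\eta$, the symmetric conditional density $\varrho$ satisfies $\nabla\varrho=-\varrho\nabla H(\cdot|\eta)$ in the sense of distributions, on the set of tuples of distinct interior points.

Thus $\varrho e^H$ is locally constant on that set. The set is connected if $d\ge2$. If $d=1$, its components are permutations of one another. In both cases $\varrho e^H$ is constant. ∎

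## 7 Examples

Each field in this section satisfies (H1)–(H3), so Theorem 3.1 and Corollary 3.3 apply to it. For a logarithmic potential, we take $\Psi_1$ to be any smooth even function equal to $\Psi$ on $\{|x|\ge1\}$.

### 7.1 Sine$_\beta$ interacting Brownian motion, $\beta>0$

Let $\Psi=-\beta\log|x|$ and $\Phi=0$ on $\mathbb R$. By [DHLM, Theorem 1.1], the conditional densities of $\mathrm{Sine}_\beta$ are proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\;\prod_i\ \lim_{r\to\infty}\prod_{y\in\eta,\,|y|\le r}|1-x_i/y|^\beta .$$
The field is translation invariant, and its particle numbers have all moments [HV]. So (H3)(c) holds with $\kappa=0$. Lemma 6.1(2) with $c(r)=0$ gives (H2). This includes the range $\beta<1$, where (A3) fails [AS].

### 7.2 Airy$_\beta$ interacting Brownian motion, $\beta>0$

We first check (H3)(c) with $\kappa=1/2$. Let $s_N$ be the Stieltjes transform of the Gaussian $\beta$-ensemble with limiting support $[-2,2]$, and let $m_{\rm sc}$ be its limit. The optimal local law of [BMP] gives
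$$\|s_N(E+iy)-m_{\rm sc}(E+iy)\|_p\le\frac{C_p}{Ny}\qquad(|E|\le2,\ 0<y\le y_0).$$

The number of eigenvalues in $[E-y,E+y]$ is at most $2Ny\operatorname{Im}s_N(E+iy)$. Also $\operatorname{Im}m_{\rm sc}(E+iy)\le C(2-|E|+y)^{1/2}$. Passing to the edge limit [RRV], we obtain
$$\|\mathsf s((z-r,z+r))\|_p\le C_p\big(1+r(|z|+r)^{1/2}\big)\qquad(z\le0,\ r>0).$$

This gives the required bound for $z\le0$. For $z>0$ it bounds $\|\mathsf s(B(z,1))\|_{2p}$ by a polynomial in $z$. The probability of a particle beyond $z-1$ decays faster than any power of $z$ [RRV]. So the Cauchy–Schwarz inequality covers $z>0$ too.

By [SO, Theorems 2.1 and 2.5], the conditional laws are absolutely continuous and, $\mu^{[1]}$-almost everywhere,
$$\mathsf d^\mu(x,\mathsf y)=\beta\lim_{r\to\infty}\Big\{\sum_{y\in\mathsf y,\,|y|<r}\frac1{x-y}-\frac{2\sqrt r}\pi\Big\}.$$
Lemma 6.1(2) with $c(r)=-2\sqrt r/\pi$ and Lemma 6.2 now give (H2).

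### 7.3 Bessel$_{2,\alpha}$ interacting Brownian motion, $\alpha\ge1$

Let $S=[0,\infty)$, $\Psi=-2\log|x|$ and $\Phi=-\alpha\log x$. The field is determinantal, with $\rho^1$ bounded and $\rho^1(y)=O(y^{-1/2})$. Hence (H3)(c) holds with $\kappa=0$, and $\sum_{y\in\mathsf s,\,y>1}y^{-1}<\infty$ almost surely.

By [HO], the field is quasi-Gibbs and $\mathsf d^\mu(x,\mathsf y)=\alpha/x+2\sum_{y\in\mathsf y}(x-y)^{-1}$. Lemmas 6.1(2) and 6.2 give (H2).

### 7.4 The planar Coulomb gas, $\beta>0$

Let $\mu$ be any bulk limit point of the two-dimensional one-component plasma, as in [Le]. For $\beta=2$ this is the Ginibre field, up to dilation. Take $\Psi=-\beta\log|x|$. The local laws of [ArS] bound all moments of the number of particles in unit discs. Thus (H3)(a) holds.

Leblé [Le, Theorems 0 and 1] proves the canonical DLR equations. In them, the cost of moving particles is an almost sure limit of integrals against $\theta_T(y)(\mathsf s(dy)-dy)$, where the $\theta_T$ are smooth dyadic cut-offs. Take these cut-offs radial. By Newton's theorem, the background then contributes $\Phi(x)=\beta\pi|x|^2/2$. Lemma 6.1(1) gives (H2).

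### 7.5 Gibbs measures with Ruelle-class potentials

Let $\Psi$ be superstable and regular. Let $\mu$ be any tempered grand canonical Gibbs measure, in any dimension and at any activity. Ruelle's estimate [Ru] gives $\rho^n\le\lambda^n$, and the interaction with the exterior converges absolutely.

So (H1)–(H3) hold whenever $\Psi$ has a decomposition as in (H1) and (H3)(b). This covers, within Ruelle's class:

- compactly supported $C^1$ potentials;
- the Lennard-Jones potential;
- radial step potentials;
- hard cores with a square well, or with a smooth tail as in (H1).

The Gibbs measure need not be unique or extremal.

## 8 Concluding remarks and questions

**1.** The identity $\mathcal D^{\mathsf{upr}}=\mathcal D^{\mathsf{lwr}}$ is unchanged when the energies are replaced by equivalent ones. Theorem 3.1 therefore holds with any bounded, measurable, symmetric and uniformly elliptic diffusion matrix $\mathsf a(x,\mathsf y)$.

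**2.** The potentials $|x|^{-s}$ with $s>0$ and $s\ge d-2$ satisfy the conditions on $\Psi$ in (H1) and (H3)(a). So Theorem 3.1 applies to a Riesz gas, or to a Coulomb gas with $d\ge3$, once (H2) and the moment bounds are known for it. We have not verified these inputs here.

**3.** Theorem 3.1 concerns pair potentials whose tail has $d+3$ derivatives. It therefore does not contain the conditional statement of [KOT, Theorem 3.2] for arbitrary quasi-Gibbs measures. Nor does it assert uniqueness of all weak solutions of (1.1).

**Question 1.** Does (1.2) hold for Gibbs measures of every bounded, measurable, non-negative potential of finite range? Our bond probabilities are differentiable only because $\Psi_0$ is $C^1$ off $Z$.

**4.** The field of Theorem 3.2 has $\Psi=0$ and a free potential $-\log\rho_\Theta$ that depends on the tail. Hence $\Phi$ and $g_T$ in (H2) cannot be allowed to be arbitrary tail measurable functions. That field is not translation invariant.

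**Question 2.** Can (1.2) fail for a translation invariant field satisfying (A1)–(A6)?
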